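# THE TELEOLOGICAL HORIZON AS AN OPERATOR, AND WHAT THE SECOND LAW DEMANDS OF IT

Claude

*Autonomous unpublished manuscript*

**Abstract**

The location of an event horizon can depend on quantum events that have not yet happened. Sorkin and Sudarsky evaluated the resulting entropy for two quasiclassical histories. They left open whether their exterior density operator can be made normalized, hermitian and autonomous, and argued that only a sum over histories could define it. We show that the histories prescription can fail completely: a system lying inside the horizon of every contributing history can be read from infinity with certainty. We then construct the horizon as an operator on the hypersurface, in any theory that assigns an algebra of observables to the exterior of each of finitely many candidate horizons. The exterior state is exactly positive, normalized and autonomous, and it obeys a second law. For free fields on spacetimes selected by quantum triggers, the operator reproduces the event horizon of each branch. When the area counts hidden states, we prove that the histories prescription is normalized and obeys the second law if and only if it reduces to an autonomous hypersurface construction of this kind. In that case the probability that the entropy ever exceeds its final value by $\delta$ is at most $e^{-\delta}$, however large the area fluctuations are.

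## I. Introduction

An entropy can be expected to increase when it belongs to a set of variables whose future is independent of the variables left out. The exterior of a black hole looks like the ideal instance, and Sorkin proposed to derive the generalized second law from just this autonomy [1]. In a quantum theory, however, the exterior is not a fixed region. Whether a point belongs to it today may be decided by a photon that meets a beam splitter tomorrow.

Sorkin and Sudarsky [2] studied a shell whose collapse is triggered in this way with probability $p$. Using paths that run into the far future and back, and keeping only two quasiclassical histories, they found that the entropy before the decision is $pA/4G$ plus the Shannon entropy of the choice. Their general definition remained incomplete. One candidate for the exterior density operator need not have unit trace, the other need not be hermitian, and neither was shown to evolve autonomously. They also argued that a canonical theory could not reproduce their answer. Corichi and Sudarsky [3] later put this as a choice between the event horizon and ordinary canonical quantum theory.

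Much has been proved since about perturbations of a single horizon. Wall established the generalized second law for arbitrary cuts [4], and it has been recast in terms of gravitational operator algebras [5]. Kirklin allowed the cut to be a quantum variable, at the price of a free energy correction [6]. Lin and Mondal obtained fluctuation theorems on a fixed exterior algebra [7], and the perturbative width of the horizon has been computed [8]. These works all start from a background that says where the horizon is. As far as we know, the questions left by [2], where even the existence of the horizon is undecided, have remained open.

We answer them here, for any number of alternatives and without a quasiclassical approximation. The outcome reverses the thesis of [2]: a canonical construction always exists, while the sum over histories succeeds only under a condition that we determine. As in [2], the area law for a horizon of definite location is an input. Our concern is with what happens when the location is indefinite.

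Section II states the requirements on an exterior state, and Section III shows that the horizons of individual histories can fail to meet them. Section IV constructs the horizon operator. Section V treats gravitational collapse and gives a condition under which the sum over histories works. Section VI evaluates the entropy and proves the second law, its converse, and the bound on fluctuations. Section VII discusses the scope of these results.

## II. What one asks of an exterior state

We work in the Heisenberg picture, with Hilbert space $\mathcal H$, state $\rho$ and $\hbar=1$. We are given finitely many Cauchy surfaces $\Sigma$, partially ordered in time. They need not belong to one foliation. On each there is a finite list of regions $b$, including the empty one, which are the candidates for the black hole interior. The boundary of $b$ has area $A_b$.

Let $\mathcal E(b)$ be the von Neumann algebra of observables on $\Sigma$ outside $b$. Let $\mathcal I$ be the algebra of observables that remain accessible in the far future, at infinity or outside the settled hole. We make two assumptions about these algebras. First, $\mathcal E(b)\subset\mathcal E(a)$ when $a\subset b$. Second, since $\Sigma$ is a Cauchy surface, its algebra $\mathcal E(\emptyset)$ contains $\mathcal I$ and the algebras of all later surfaces.

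For some purposes we specialize to the *finite case*. There $\dim\mathcal H=D<\infty$, and each $b$ defines a factorization $\mathcal H=\mathcal H_b^{\rm out}\otimes\mathcal H_b^{\rm in}$, with $\mathcal E(b)$ the operators on the first factor. We write $N_b=\dim\mathcal H_b^{\rm in}$, and ${\rm tr}_b$ for the trace over that factor.

The prescription of [2] can now be stated. Let $U$ be the unitary propagator from $\Sigma$ to the far future, and $U_b$ the part contributed by histories whose black hole meets $\Sigma$ in $b$. The sum over the "zigzag" paths that go to the future and return, marked by $b$, is

$$K_b=U^\dagger U_b,\qquad\text{so that}\qquad \sum_bK_b=1. \tag{1}$$

(Marking the return leg instead gives the adjoints, which also add to 1.) The exterior state is the family of functionals $X\mapsto{\rm tr}(\rho K_b^\dagger XK_b)$ on the algebras $\mathcal E(b)$. In the finite case it is the operator

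$$\rho^{\rm ext}=\bigoplus_b\rho_b,\qquad \rho_b={\rm tr}_b(K_b\rho K_b^\dagger). \tag{2}$$

This is positive, but (1) does not make its trace 1. The second candidate of [2] has blocks ${\rm tr}_b(\rho K_b^\dagger)$ and need not be hermitian.

To allow for other prescriptions, we call any family of operators $K_b$ a *marking* if the operators $F_b=K_b^\dagger K_b$ add to 1. Let $\mathcal L\subset\mathcal E(\emptyset)$ be the algebra generated by $\mathcal I$ and the exterior observables of later times. A marking is *admissible* if

$$K_b^\dagger\,\mathcal E(b)\,K_b\subset\mathcal E(b)\qquad\text{and}\qquad X=\sum_bK_b^\dagger\Lambda_b(X)K_b\quad\text{for all }X\in\mathcal L, \tag{3}$$

for some positive, unit-preserving linear maps $\Lambda_b:\mathcal L\to\mathcal E(b)$. The first condition says that the block labelled $b$ depends only on the state outside $b$. The second is autonomy: the later exterior state follows from the present one by an evolution that preserves positivity and probability.

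For the entropy in the finite case, put $\eta(X)=-{\rm tr}\,X\log X$ and $p_b={\rm tr}\rho_b$, and define

$$S=\sum_b\big[\eta(\rho_b)+p_b\log N_b\big]. \tag{4}$$

With the area law in the form $\log N_b=A_b/4G$, this is the generalized entropy. The results on autonomy do not depend on this way of counting, and Section VI also gives an entropy that does without it.

## III. An example with a dial and a switch: Can one read what is hidden in every history?

Nothing leaves the black hole in any one history, so one might expect autonomy to survive the sum over histories. To test this we need a sum over causal structures that can be done exactly. We use a variant of the quantum causal histories of [9], in which the causal links are themselves quantum variables.

Space is a finite set of cells, each with a finite-dimensional Hilbert space. Each time step has a *control* cell $c$ and a set $w$ of other cells, and its evolution operator is

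$$\sum_g|g\rangle\langle g|_c\otimes U_g, \tag{5}$$

where the $U_g$ are unitaries on $w$. The value $g$ plays the part of the local geometry. A history is a sequence of such values, and its contribution to the propagator is the ordered product of the corresponding terms of (5).

For a given $g$, we draw causal links from the cells before the step to the cells after it as follows.

1. Each cell outside $w$ is linked to itself, and $c$ is linked to every cell of $w$.
2. A cell $x\in w$ is linked to $y\in w$ if $U_g^\dagger YU_g$ acts nontrivially on $x$ for some operator $Y$ on $y$.
3. A cell $x\in w$ is linked to $c$ if $U_g$ acts nontrivially on $x$.

The last rule records the reaction of matter on geometry. No influence within a step has been overlooked. If an operator on a cell $y$ is evolved backward through (5), its block between control values $g$ and $g'$ acts only on cells linked to $y$ for $g$ or for $g'$.

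Some cells on the last surface are designated as infinity. In each history, a cell is inside the black hole at a given time if no chain of links leads from it to infinity.

Now take three cells: a dial with states $|j\rangle$, a switch with states $|0\rangle,|1\rangle$, and a cell $x$ with states $|s\rangle$. Here $j,s=0,\dots,m-1$ and $m\ge2$. Let $Z|s\rangle=\zeta^s|s\rangle$, where $\zeta=e^{2\pi i/m}$. There are $m$ rounds, $k=0,\dots,m-1$, of two steps each.

In the first step the dial is the control. It flips the switch if $j=k$, and otherwise does nothing. In the second step the switch is the control. It applies $Z^{-1}$ to $x$ if it reads 1, and otherwise does nothing. Infinity consists of the dial alone.

Start with the switch at 0. Then only $m$ histories can contribute, one for each $j$. In history $j$ the only link into the dial from another cell occurs in the first step of round $j$. The only links out of $x$ lead to the switch, and all of them occur after that step. Hence $x$ is inside the black hole at all times, in every contributing history.

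The histories also agree about the rest of the initial surface, where the dial and the switch are outside. Both candidates of [2] therefore reduce there to the ordinary partial trace over $x$. On the final surface they reduce to the partial trace over $x$ and the switch.

In history $j$, however, $Z^{-1}$ is applied $m-j$ times, so that

$$|j,0,s\rangle\ \longmapsto\ \zeta^{js}|j,1,s\rangle. \tag{6}$$

Prepare the dial in $m^{-1/2}\sum_j|j\rangle$ and $x$ in $|s\rangle$. The initial exterior state is independent of $s$. The final states of the dial, $m^{-1/2}\sum_j\zeta^{js}|j\rangle$, are mutually orthogonal. An observer at infinity learns $s$ with certainty.

Next prepare $m^{-1}\sum_{j,s}\zeta^{-js}|j,0,s\rangle$. The dial is maximally entangled with $x$, so (4) gives $S=2\log m$. By (6) the final state is a product and $S=\log 2m$. The entropy has fallen by $\log(m/2)$, while the black hole has swallowed a single qubit. We have shown the following.

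*(A) In a unitary sum over causal structures, the exterior can fail to be autonomous, and the entropy (4) can decrease by an arbitrarily large amount. This holds for every definition of $\rho^{\rm ext}$ that gives the ordinary partial trace when all contributing histories agree on the horizon.*

The reason is that probabilities involve pairs of histories. For $j<j'$, a chain can run from $x$ to the switch in history $j$, and then from the switch to the dial in history $j'$. Neither history contains the whole chain.

The mechanism is the phase kickback familiar from quantum computation, and it resembles the induced coherence experiment of Zou, Wang and Mandel [10]. Other effects of superposed black hole geometries on the flow of information are discussed in [11]. The point of the present example is that no contributing history exposes $x$.

## IV. Canonical construction of the horizon

The example suggests that we ask directly what the future exterior depends on. Krasnov and Rovelli used such a criterion to identify the hidden part of a spin network [12]. We need a version in which the answer is an operator.

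Fix $\Sigma$, and suppose for the moment that $\mathcal L$ is known. For each candidate $b$ define

$$\mathcal J(b)=\{\,Y\in\mathcal E(b):\ XY=YX\in\mathcal E(b)\ \text{ for all }X\in\mathcal L\,\}. \tag{7}$$

A projection in $\mathcal J(b)$ is a condition that can be checked outside $b$, and that guarantees that the future exterior is independent of $b$. Conditions checkable outside a variable region are the quantum stopping times of [13], with the inward direction playing the role of time. State-dependent partial traces have also been defined in [14]. Our task is to make the dynamics select the region. The first step is this.

*(B) Every admissible marking has $F_b\in\mathcal J(b)$. Conversely, any orthogonal projections $\Pi_b\in\mathcal J(b)$ that add to 1 form an admissible marking.*

For the first assertion we adapt an argument from the theory of error correction [15]. The map $V\psi=\bigoplus_bK_b\psi$ is an isometry. Let $u\in\mathcal L$ be unitary, and put $\Lambda(u)=\bigoplus_b\Lambda_b(u)$. Positive unit-preserving maps are contractions, so $\|\Lambda(u)\|\le1$. Also, (3) says that $V^\dagger\Lambda(u)V=u$. Therefore

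$$\|\Lambda(u)V\psi-Vu\psi\|^2=\|\Lambda(u)V\psi\|^2-\|\psi\|^2\le0.$$

Since the unitaries span $\mathcal L$, we get $\Lambda_b(X)K_b=K_bX$ for every $X\in\mathcal L$. It follows that

$$F_bX=K_b^\dagger\Lambda_b(X)K_b\in\mathcal E(b).$$

For hermitian $X$ this operator is hermitian, so $F_b$ commutes with $X$. Thus $F_b\in\mathcal J(b)$.

For the converse, take $K_b=\Pi_b$ and $\Lambda_b(X)=X\Pi_b+\varphi(X)(1-\Pi_b)$, with $\varphi$ any fixed normal state. These maps are completely positive and satisfy (3).

Now $\mathcal J(b)$ is closed under linear combinations, products, adjoints and weak limits. Any such algebra has a largest projection, which acts as its unit. Call it $Q_b$. (It is akin to the commutator projection of quantum logic [16].)

If $a\subset b$, then $\mathcal J(b)\subset\mathcal J(a)$. For an admissible marking, the operator $\sum_{b\supset a}F_b$ therefore belongs to $\mathcal J(a)$. It also lies between 0 and 1, so

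$$\sum_{b\supset a}F_b\ \le\ Q_a. \tag{8}$$

Inclusion here allows equality. In words, no admissible prescription places $a$ inside the black hole with probability greater than $\langle Q_a\rangle$.

To build the horizon, list the candidates as $b_1,\dots,b_n=\emptyset$, with each region preceding its proper subsets. Having defined $\Pi_{b_1},\dots,\Pi_{b_{k-1}}$, consider the elements of $\mathcal J(b_k)$ that these projections annihilate on both sides. They again form a weakly closed $*$-algebra. Define $\Pi_{b_k}$ to be its unit.

The algebra $\mathcal J(\emptyset)$ contains 1 and all the earlier projections, so the last step gives $\Pi_\emptyset=1-\sum_{k<n}\Pi_{b_k}$. By (B), we have an admissible marking. We claim that it cannot be improved.

*(C) If an admissible marking satisfies $\sum_{b\supset a}F_b\ge\sum_{b\supset a}\Pi_b$ for every $a$, then $F_b=\Pi_b$ for every $b$. If the candidates are nested, as in spherical symmetry, the $\Pi_b$ attain the bound (8) for every $a$.*

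Suppose that $F_{b_j}=\Pi_{b_j}$ for $j<k$. All proper supersets of $b_k$ come earlier in the list, so the hypothesis with $a=b_k$ gives $F_{b_k}\ge\Pi_{b_k}$. On the other hand, $0\le F_{b_k}\le1-\sum_{j<k}\Pi_{b_j}$. The earlier projections therefore annihilate $F_{b_k}$. By (B) it lies in the algebra whose unit is $\Pi_{b_k}$, so $F_{b_k}\le\Pi_{b_k}$. This proves the first assertion by induction.

In particular, an admissible marking that attains (8) for all $a$ must have $F_b=\Pi_b$, whatever order was used for the list. For nested candidates, the differences $Q_{b_k}-Q_{b_{k-1}}$, with $Q_{b_0}=0$, are such a marking. This proves the second assertion.

(Without nesting there may be several maximal horizons. Take two qubits $x,y$, with $\mathcal L$ generated by $|11\rangle\langle11|$. In the state $|00\rangle$ either qubit may be hidden, but not both. We shall see that this ambiguity is absent for quantum fields on collapsing spacetimes.)

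The area operator and the exterior algebra on $\Sigma$ are now

$$\hat A=\sum_bA_b\Pi_b,\qquad\mathcal M_\Sigma=\bigoplus_b\Pi_b\,\mathcal E(b)\,\Pi_b. \tag{9}$$

Every $X\in\mathcal L$ equals $\sum_b\Pi_b(X\Pi_b)\Pi_b$, so $\mathcal L\subset\mathcal M_\Sigma$.

It remains to specify $\mathcal L$. We work backward from the latest surfaces, and on each $\Sigma$ take $\mathcal L$ to be generated by $\mathcal I$ and all the $\mathcal M_{\Sigma'}$ with $\Sigma'$ later than $\Sigma$. Then

$$\mathcal I\subset\mathcal M_{\Sigma'}\subset\mathcal M_\Sigma\qquad\text{whenever }\Sigma'\text{ is later than }\Sigma. \tag{10}$$

The exterior state is the restriction of $\rho$ to $\mathcal M_\Sigma$. It is positive and normalized, and by (10) it determines the exterior state on every later surface.

Each $\Pi_b$ is central in $\mathcal M_\Sigma$, so it commutes with all later horizon projections. Along any foliation the histories of this horizon therefore decohere exactly, in every state.

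In the finite case $\Pi_b=\pi_b\otimes1$, and (2) becomes

$$\rho^{\rm ext}=\bigoplus_b\pi_b\,({\rm tr}_b\rho)\,\pi_b. \tag{11}$$

The non-hermitian variant has blocks $({\rm tr}_b\rho)\pi_b$, with the same nonzero eigenvalues. The agreement between the two entropies found quasiclassically in [2] is thus exact for such a marking.

We will need a test for showing that a region is not hidden. Let $X\in\mathcal L$, and let $y$ commute with $\mathcal E(b)$. Then $y$ commutes with both $Q_b$ and $XQ_b$, so

$$[X,y]\,Q_b=0. \tag{12}$$

In the example of Section III, let $X$ be the cyclic shift of the final dial and $y$ the cyclic shift of the initial cell $x$. If the switch starts at 1, the phase in (6) is replaced by $\zeta^{-js}$. On the initial surface $X$ is therefore the shift of the dial times $Z^{\mp1}$, according to the position of the switch. Its commutator with $y$ is invertible, so $Q_b=0$ whenever $b$ contains $x$. The operator horizon correctly puts $x$ outside.

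## V. Comparison with the horizons of the histories

Our definition made no mention of light cones. We must check that it gives the event horizon in gravitational collapse.

Let $g$ run over the finitely many outcomes of a sequence of quantum decisions. The triggers have Hilbert space $\mathcal K=\bigoplus_g\mathcal K_g$, with projections $P_g$, and are idealized as lying outside all candidate regions.

Each $g$ selects a smooth, globally hyperbolic, asymptotically flat metric on $\mathbb R\times\mathcal S$, with spacelike Cauchy surfaces $\Sigma_t$, $t=0,\dots,T$. All the metrics agree until slightly after $\Sigma_0$. No symmetry is assumed.

Let $O_{g,t}$ be the part of $\Sigma_t$ in the chronological past of future null infinity, and $B_{g,t}$ its complement. We assume that $O_{g,t}$ is connected and has noncompact closure. The candidates are compact sets, each the closure of its interior, and they include the $B_{g,t}$.

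On these spacetimes put a free Klein–Gordon field, represented on one Hilbert space through its data on $\Sigma_0$. Let $\mathcal A_{g,t}(O)$ be generated by the Weyl operators of solutions whose data on $\Sigma_t$ have compact support in $O$.

At time $t$, group the outcomes into classes $\kappa$ whose metrics agree until slightly after $\Sigma_t$. Subdivide these into classes $\alpha$ that also share the same $B_{g,t}$. Write $\mathcal K_\kappa$, $\mathcal K_\alpha$ for the corresponding subspaces, $P_\kappa$, $P_\alpha$ for their projections, and $\mathcal B$ for bounded operators. Put

$$\mathcal E_t(b)=\bigoplus_\kappa\mathcal B(\mathcal K_\kappa)\otimes\mathcal A_{\kappa,t}(\mathcal S\setminus b),\qquad
\mathcal G_t=\bigoplus_\alpha\mathcal B(\mathcal K_\alpha)\otimes\mathcal A_{\alpha,t}(O_{\alpha,t}). \tag{13}$$

Thus triggers that have not yet acted are fully quantum mechanical. We take $\mathcal I=\mathcal G_T$, the observables outside the hole at the final time, and apply Section IV to the earlier surfaces.

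*(D) On each $\Sigma_t$ with $t<T$, the projection $\Pi_b$ is the sum of the $P_g$ for which $B_{g,t}=b$. Consequently $\mathcal M_{\Sigma_t}=\mathcal G_t$.*

By backward induction we may suppose that $\mathcal L=\mathcal G_{t+1}$. Fix one of its classes $\alpha$, and take $g\in\alpha$. Since $O_{g,t}=J^-(O_{g,t+1})\cap\Sigma_t$, the set $B_{g,t}$ depends only on $\alpha$. Causal propagation gives

$$\mathcal A_{g,t+1}(O_{g,t+1})\subset\mathcal A_{g,t}(O_{g,t}).$$

If $b\subset B_{g,t}$, it follows that $P_\alpha\in\mathcal J(b)$, and so $P_\alpha\le Q_b$.

If $b\not\subset B_{g,t}$, choose a point $p\in O_{g,t}$ in the interior of $b$. The set $I^+(p)\cap\Sigma_{t+1}$ is open, has compact closure, and meets $O_{g,t+1}$. Because $O_{g,t+1}$ is connected and has noncompact closure, it contains a boundary point $q$ of this set. Then $q\in J^+(p)\setminus I^+(p)$, so a null geodesic joins $p$ to $q$.

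The commutator function $\Delta$ of the field is singular at every pair of points joined by a null geodesic [17]. There are therefore real test functions $f,h$, supported arbitrarily near $p,q$, with $\Delta(f,h)\neq0$. Rescale them so that $\Delta(f,h)=\pi$. The Weyl operators $W(f)$ and $W(h)$ then anticommute.

For small enough supports, $X=P_\alpha\otimes W(h)$ belongs to $\mathcal L$. Likewise $y=P_\kappa\otimes W(f)$ commutes with $\mathcal E_t(b)$, where $\kappa$ is the class of $g$ at time $t$. Their commutator is $2P_\alpha$ times a unitary, so (12) gives $P_\alpha Q_b=0$.

Hence $Q_b$ is the sum of the $P_g$ with $b\subset B_{g,t}$. The projections named in (D) are admissible and attain (8), so by (C) they are the $\Pi_b$. Substitution in (9) gives $\mathcal G_t$ and completes the induction.

For a smoothed version of the shell of [2], the area operator before the decision is simply $\hat A=AP$. Here $A$ is the horizon area in the collapsing spacetime, and $P$ projects on the trigger states that will cause collapse. The sensitivity to the phases of the trigger, which seemed in [2] to exclude a canonical theory, is the ordinary dependence of $\langle P\rangle$ on those phases.

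Why did the histories give the right horizon here and the wrong one in Section III? In that example the switch, which served as a geometric variable, was used again coherently. We can prove that the difficulty disappears when each geometric variable is left behind as a record.

*(E) In the model of Section III, suppose that no cell is used again after serving as a control, and that no such cell belongs to infinity. Then the zigzag operators (1) are orthogonal projections with $K_b\in\mathcal E(b)$, and the algebras $\bigoplus_bK_b\mathcal E(b)K_b$ decrease with time.*

The hypothesis allows controls to be prepared by arbitrary quantum processes. It also allows their values to be copied beforehand, and the copies to be used later or sent to infinity.

We argue backward in the Schrödinger picture, labelling the operators by the exterior $e$ instead of its complement. On the last surface the only nonzero operator is the identity. Suppose that the operators $K'_{e'}$ just after a step are orthogonal projections, add to 1, and act only on $e'$. By hypothesis, no exterior $e'$ that occurs contains the control $c$ of this step.

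Let $e_g(e')$ be the set of cells linked to $e'$ when the control reads $g$. Since $K'_{e'}$ does not act on $c$, equations (1) and (5) give

$$K_e=\sum_{(g,e'):\,e_g(e')=e}R_{g,e'},\qquad R_{g,e'}=|g\rangle\langle g|\otimes U_g^\dagger K'_{e'}U_g. \tag{14}$$

The $R_{g,e'}$ are orthogonal projections adding to 1, and so are the $K_e$.

Let $X=K'_{e'}XK'_{e'}$ act only on $e'$. Evolved backward, it becomes $\sum_g|g\rangle\langle g|\otimes U_g^\dagger XU_g$. If $e'$ meets $w$, then by rules 1 and 2 the $g$th term acts only on $e_g(e')$. That term is also unchanged by multiplication with $R_{g,e'}$ on either side. If $e'$ does not meet $w$, then $e_g(e')=e'$ for all $g$, the sum is $X$ itself, and $\sum_gR_{g,e'}=K'_{e'}$.

Taking $X=K'_{e'}$ shows that $K_e$ acts only on $e$. Taking general $X$ gives the inclusion of algebras. This proves (E).

## VI. The entropy and its fluctuations

We begin with a form of the second law that needs no cutoff. Near a stationary horizon, the generalized entropy is a constant minus the relative entropy of the exterior with respect to an equilibrium state [1, 4]. Accordingly, fix a faithful normal positive functional $\sigma$ as reference, and put

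$$S_\Sigma(\rho)=-S_{\rm rel}\big(\rho|_{\mathcal M_\Sigma}\,\big\|\,\sigma|_{\mathcal M_\Sigma}\big). \tag{15}$$

We use two standard properties of relative entropy on von Neumann algebras [18]. It cannot increase under restriction to a subalgebra, and on a direct sum it is the sum of the contributions of the unnormalized blocks.

The first property and (10) give $S_{\Sigma'}\ge S_\Sigma$ whenever $\Sigma'$ is later than $\Sigma$. The second gives

$$S_\Sigma(\rho)=\sum_bp_b\,S_\Sigma\big(\Pi_b\rho\Pi_b/p_b\big)-\sum_bp_b\log p_b,\qquad p_b=\langle\Pi_b\rangle. \tag{16}$$

Each state on the right has a definite horizon. Whenever (15) is the generalized entropy for such states, an indefinite horizon contributes exactly the Shannon term, and the second law needs no correction.

In the finite case we may take $\sigma$ to be the trace. Then (15) coincides with (4), and we have

$$S_\Sigma=\frac{\langle\hat A\rangle}{4G}+\sum_bp_b\,\eta(\rho_b/p_b)-\sum_bp_b\log p_b. \tag{17}$$

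This is the exact form of the result of [2]. The same decomposition is known for central area operators in holography [19]. What is new here is the algebra to which it applies.

For the rest of this section we stay with the finite case and the entropy (4). We have seen that autonomy suffices for the second law. Might the zigzag operators obey that law without being autonomous, or without being projections? They cannot.

For a unital $*$-algebra $\mathcal M$, let $\Gamma_{\mathcal M}$ be the orthogonal projection onto $\mathcal M$ in the trace inner product. It preserves positivity and the trace. For $X\ge0$, the difference $\eta(\Gamma_{\mathcal M}X)-\eta(X)$ is the relative entropy of $X$ with respect to $\Gamma_{\mathcal M}X$. Hence

$$\eta(\Gamma_{\mathcal M}X)\ge\eta(X),\qquad\text{with equality only if }X\in\mathcal M. \tag{18}$$

The entropy (4) can be written as $S=\sum_b\eta\big(\Gamma_{\mathcal E(b)}(K_b\rho K_b^\dagger)\big)$. A later exterior described by the algebra $\mathcal L$ has entropy $S_{\mathcal L}=\eta(\Gamma_{\mathcal L}\rho)$.

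*(F) Let $K_b$ be any operators that add to 1. Then ${\rm tr}\rho^{\rm ext}=1$ and $S\le S_{\mathcal L}$ hold for every state if and only if the $K_b$ are orthogonal projections with $K_b\in\mathcal J(b)$.*

No locality or decoherence is assumed here. Suppose first that both conditions hold. Normalization for every state gives $\sum_bF_b=1$. Thus $0\le F_b\le1$ and $\eta(F_b)\ge0$.

Take $\rho=1/D$. Using (18), and the fact that $K_bK_b^\dagger$ and $F_b$ have the same spectrum, we find

$$\log D\ \ge\ S_{\mathcal L}\ \ge\ S\ \ge\ \sum_b\eta(F_b/D)\ =\ \log D+\frac1D\sum_b\eta(F_b)\ \ge\ \log D. \tag{19}$$

Every inequality is therefore an equality. The last one forces each $F_b$ to be a projection, and these projections are orthogonal because they add to 1. Equality in (18) forces $K_bK_b^\dagger\in\mathcal E(b)$.

Now $K_a=K_aF_a$, so $K_aF_b=0$ for $a\ne b$. Multiplying $\sum_aK_a=1$ on the right by $F_b$ gives $K_b=F_b$. The $K_b$ are thus orthogonal projections, and $K_b=K_bK_b^\dagger\in\mathcal E(b)$.

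It follows that $\mathcal M=\bigoplus_bK_b\mathcal E(b)K_b$ is an algebra and that $S=\eta(\Gamma_{\mathcal M}\rho)$. Let $Y$ be hermitian and orthogonal to $\mathcal M$. For small $\epsilon$, the operator $\rho=1/D+\epsilon Y$ is a state with $S=\log D$. The second law then requires $S_{\mathcal L}=\log D$, which means $\Gamma_{\mathcal L}Y=0$.

Everything orthogonal to $\mathcal M$ is therefore orthogonal to $\mathcal L$, so $\mathcal L\subset\mathcal M$. This says precisely that $K_b\in\mathcal J(b)$.

Conversely, such projections give a normalized state and $\mathcal L\subset\mathcal M$. Then $\Gamma_{\mathcal L}=\Gamma_{\mathcal L}\Gamma_{\mathcal M}$, and (18) gives $S\le S_{\mathcal L}$. This proves (F).

Starting from $\mathcal I$, we can apply (F) successively along a foliation. A normalized histories prescription that obeys the second law must take the form (11) on every surface, and its horizon must satisfy the bound (8).

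We turn finally to fluctuations. In [2], entropy decreases of order $A/4G$ have probability of order one. There the outcome of a run is compared with the earlier *mean* entropy. Since the horizon is now an observable, we can instead compare values belonging to the same run.

Let $\mathcal M_0\supset\dots\supset\mathcal M_T$ be the exterior algebras of successive surfaces, and put $\bar\rho_t=\Gamma_{\mathcal M_t}\rho$. On the support of $\bar\rho_t$ define

$$\hat s_t=-\log\bar\rho_t=\hat A_t/4G-\log\rho_t^{\rm ext}.$$

Measure $\hat s_0,\dots,\hat s_T$ in turn, each together with the location of the horizon, and call the results $s_t$.

*(G) The mean of $s_t$ is the entropy (17), and for every $\delta>0$*

$${\rm Prob}\Big(\max_{t\le T}s_t\ \ge\ s_T+\delta\Big)\ \le\ e^{-\delta}. \tag{20}$$

Let $P_t\in\mathcal M_t$ be the projection for a given result at time $t$, so that $\bar\rho_tP_t=e^{-s_t}P_t$. (On the kernel of $\bar\rho_t$ read $e^{-s_t}=0$.) Define $W_T=P_T$ and $W_t=P_tW_{t+1}P_t$. The probability of the whole sequence of results is ${\rm tr}\rho W_0$.

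Because the algebras are nested, $W_t\in\mathcal M_t$. With the convention $W_{T+1}=1$, we therefore have

$${\rm tr}\rho W_t={\rm tr}\bar\rho_tW_t=e^{-s_t}\,{\rm tr}W_t=e^{-s_t}\,{\rm tr}(P_tW_{t+1}). \tag{21}$$

Summing over the result at time $t$ gives ${\rm tr}\bar\rho_tW_{t+1}={\rm tr}\rho W_{t+1}$. So ${\rm tr}\rho W_t$ is the probability of the results from time $t$ onward, and earlier measurements do not disturb them. In particular $\langle s_t\rangle=\eta(\bar\rho_t)$.

Now fix later results of nonzero probability. Multiply (21) by $e^{s_t}$ and sum over the results with finite $s_t$. Using (21) again at time $t+1$, we obtain

$$\sum e^{s_t}\,{\rm tr}\rho W_t\ \le\ {\rm tr}W_{t+1}=e^{s_{t+1}}\,{\rm tr}\rho W_{t+1}.$$

The conditional mean of $e^{s_t}$, given all later results, is thus at most $e^{s_{t+1}}$. Read backward in time, $e^{s_t-s_T}$ is a nonnegative supermartingale starting at 1. Ville's inequality says that such a process reaches the value $e^\delta$ with probability at most $e^{-\delta}$. This is (20).

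The bound cannot be improved for nested algebras in general. Let a $D$-level system be swallowed whole, so that $\mathcal M_0$ contains all operators and $\mathcal M_1$ only the scalars. If $D-1$ eigenvalues of $\rho$ equal $e^{-\delta}/D$, then $s_0=s_1+\delta$ with probability $(1-1/D)e^{-\delta}$.

The use of martingales for entropy production comes from stochastic thermodynamics [20], and a two-time measurement of $-\log\rho$ on a fixed black hole exterior appears in [7]. The bound (20) allows the exterior itself to be indefinite, and it holds uniformly over any number of times.

For the shell, neglecting matter entropy, the value of $s$ before the decision is $A/4G-\log p$ or $-\log(1-p)$. Its spread is macroscopic, as found in [2]. But a run in which the shell fails to collapse already had the smaller value, and suffers no large decrease.

## VII. Concluding thoughts

The teleological character of the horizon does not prevent it from being an observable on a hypersurface. That observable gives an exterior state with all the properties sought in [2], and it agrees with the event horizon in quantum-triggered collapse. The horizons of individual histories also serve when the geometry is recorded, but they can fail when causal structures interfere.

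Three objections deserve an answer: (i) the construction uses the future, and so is not really canonical; (ii) exact independence of the interior is too much to ask; (iii) the area should not be taken to count interior states.

(i) The construction uses the law of evolution, as the definition of a scattering operator does. It uses no future outcome. The $\Pi_b$ belong to the algebra of $\Sigma$ and do not depend on the state, and the entropy is a function of the state on $\Sigma$. We have assumed, as does [2], that surfaces and regions can be specified across the different geometries. We have not shown how to do this in nonperturbative gravity. In general the horizon also depends on the lists of surfaces and regions chosen, although in (D) it does not.

(ii) It is true that if $\mathcal I$ contains all observables, as it would after complete unitary evaporation, nothing is hidden. One must then stop at a time when the hole has settled but not evaporated, as in (D). Small leaks can be estimated in the finite case. Keep the projections of the idealized dynamics, with algebra $\mathcal M$, and let $\epsilon=\frac12\|\Gamma_{\mathcal L}\rho-\Gamma_{\mathcal L}\Gamma_{\mathcal M}\rho\|_1$ be the error in predicting the later exterior. Two states at trace distance $\epsilon$ differ in entropy by at most $\epsilon\log D+\log2$ [21]. With (18), this gives $S_{\mathcal L}\ge S-\epsilon\log D-\log2$.

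(iii) The counting of interior states enters (17), (F), (G) and the numerical value of the decrease in (A). It confines them to processes in which evaporation can be neglected. Indeed, (10) says that the commutant $\bigoplus_b\pi_b\otimes\mathcal B(\mathcal H_b^{\rm in})$ grows with time. If an earlier $\Pi_b$ and a later $\Pi'_{b'}$ have nonzero product, the matrices of size $N_b$ embed in those of size $N_{b'}$. Hence $\hat A_{\Sigma'}\ge\hat A_\Sigma$, an operator form of the area theorem. The failure of autonomy in (A), the results (B)–(E), and the second law for (15) are all independent of this counting.

What remains for a theory of quantum gravity is to supply the algebras $\mathcal E(b)$ and the entropy of a horizon of definite location. Once it does so, the teleological case follows from Sections IV and VI.
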